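\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\rvP}{\mathsf{P}}
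\newcommand{\rvE}{\mathsf{E}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Pc}{P_{\mathrm c}}
\DeclareMathOperator{\var}{\mathsf{Var}}

\title{On the Third-Order Asymptotics of Universal Slepian-Wolf Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed lossless source coding at blocklength $n$ and fixed error probability when neither the encoders nor the decoder know the source. Tan and Kosut attained the Gaussian approximation of the Slepian-Wolf region universally up to $O(\frac{\log n}{n})$. Chen, Effros and Kostina found the $\frac{\log n}{n}$ term for a known source. We find this term for universal codes, for any number of encoders and on every face of the region, with an $O(\frac1n)$ remainder. Its coefficient in the constraint on a set $S$ of encoders is $(d_S-j_S-1)/2$. Here $d_S$ counts the parameters of the conditional distribution of the sources in $S$ given the others, and $j_S$ is the length of the longest chain of tight constraints that ends at $S$. Universality is therefore cheaper at a corner point than on the adjacent sum-rate face. One code attains these coefficients for all sources with positive conditional varentropies, and no code does better on most sources. Both statements follow from a Kraft-type inequality that describes, to within $O(1/\sqrt n)$, every error probability function attainable on a compact class of sources. The achievability proofs rest on a counting theorem, which converts any set of sequences with small sections into a Slepian-Wolf code that works for all these sources at once.
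\end{abstract}

\section{Introduction}

The Slepian-Wolf (SW) theorem~\cite{sw} gives the rates at which correlated memoryless sources can be compressed separately and recovered jointly. These rates remain achievable when the source distribution is unknown, for instance with a minimum-entropy decoder~\cite{ck}. A code that does not depend on the distribution is called \emph{universal}. At a finite blocklength universality costs some rate, and the purpose of this paper is to determine how much.

For one encoder the answer is known. A source on an alphabet $\calX$ with entropy $H$ and varentropy $V>0$ needs, at blocklength $n$ and error probability $\epsilon$, the rate
\begin{equation}\label{eq:p2p}
H+\sqrt{\frac Vn}\,\Phi^{-1}(1-\epsilon)+\frac{\nu\log n}{n}+O\Big(\frac1n\Big).
\end{equation}
The coefficient is $\nu=-\frac12$ if the source is known~\cite{strassen,kv}. It is $\nu=\frac{|\calX|-3}{2}$ for a universal code and a source of full support~\cite{ks}.

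For two encoders, Tan and Kosut~\cite[Theorem 1]{tk} proved that a universal code has error probability at most $\epsilon$, for large $n$, whenever
\begin{equation}\label{eq:tk}
\begin{bmatrix}R_1\\R_2\\R_1+R_2\end{bmatrix}\in
\begin{bmatrix}H(X_1|X_2)\\H(X_2|X_1)\\H(X_1,X_2)\end{bmatrix}
+\frac{\scS(\bV,\epsilon)}{\sqrt n}+\frac{\nu\log n}{n}\bone .
\end{equation}
The set $\scS(\bV,\epsilon)$ is a Gaussian quantile set, recalled in Section~\ref{sec:defs}. Their coefficient is $\nu=|\calX_1||\calX_2|+\kappa+\frac32$, where $\kappa$ bounds the Hessians of the three entropies at the source. Their outer bound has $\nu=-1$. Chen, Effros and Kostina~\cite{cek} closed this gap for a \emph{known} source: the coefficient is $-\frac12$, with an $O(\frac1n)$ remainder. Their decoder is a maximum-likelihood decoder. To our knowledge, the best coefficient for universal codes has not been determined.

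\subsection{Summary of Main Results}

We allow any number $K$ of encoders and prove three results.
\begin{enumerate}
\item We find the optimal third-order term of universal SW coding on every face of the rate region (Theorems~\ref{thm:global} and~\ref{thm:most}). It is not a multiple of $\bone$, and it changes from one face to another. Table~\ref{tab} lists the coefficients for two encoders. For binary sources the sum-rate coefficient is $\frac12$ inside the sum-rate face and $0$ at its corners, whereas \eqref{eq:tk} gives $\frac{11}{2}+\kappa$.

\item We describe all the trade-offs that one code can make among the sources of a compact class (Theorem~\ref{thm:kraft}). A code determines a number of extra nats for each source and each constraint. These numbers satisfy a Kraft-type inequality, and every solution of the inequality is realized by a code. The class needs no parametric structure. A class with one element gives the result of~\cite{cek} for finite alphabets.

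\item The set of sequences that an SW code decodes correctly has small sections. We show that this necessary condition is nearly sufficient (Theorem~\ref{thm:count}). The loss in error probability is $O(1/\sqrt n)$, and it is at most a constant factor down to exponentially small error probabilities.
\end{enumerate}

\begin{table}[h]
\centering
\caption{Coefficient of $\frac{\log n}{n}$ for two encoders and full support, with $N_k=|\calX_k|$}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
Constraint & Known source~\cite{cek} & Universal inner bound~\cite{tk} & Universal, optimal\\\hline
$R_1$ & $-\frac12$ & $N_1N_2+\kappa+\frac32$ & $\frac12(N_1N_2-N_2-2)$\\
$R_2$ & $-\frac12$ & $N_1N_2+\kappa+\frac32$ & $\frac12(N_1N_2-N_1-2)$\\
$R_1+R_2$, inside the face & $-\frac12$ & $N_1N_2+\kappa+\frac32$ & $\frac12(N_1N_2-3)$\\
$R_1+R_2$, at a corner & $-\frac12$ & $N_1N_2+\kappa+\frac32$ & $\frac12(N_1N_2-4)$
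\end{tabular}
\end{table}

\subsection{Related Work}

The second-order SW region was found in~\cite{tk} and extended to mixed sources by Nomura and Han~\cite{nh}. Error exponents and strong converses for universal SW codes are studied in~\cite{ck,oh}. Exponents do not register the $O(\log n)$ nats that concern us.

The closest work on universality is that of Kosut and Sankar~\cite{ks} and Iri and Kosut~\cite{ik}. They treat one encoder, in the setting of variable-length codes without a prefix constraint. They observed that the price of universality is governed by the dimension of a level set of the entropy. Our Kraft-type inequality is a multi-terminal and nonparametric form of that observation. Converses that hold for most sources go back to Rissanen~\cite{rissanen}.

Counting conditions for distributed compression appear in the work of Zimand~\cite{zimand} and of Bauwens and Zimand~\cite{bz} on individual strings. There the encoders are randomized and the overhead is logarithmic or polylogarithmic. Theorem~\ref{thm:count} is restricted to memoryless sources, but its codes are deterministic and use no extra rate.

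We use several standard devices: random binning~\cite{cover}, the information-spectrum converse of Miyake and Kanaya~\cite{mk}, a local version of Shtarkov's sum~\cite{shtarkov}, the tail estimate in~\cite[Lemma 47]{ppv}, and weights modelled on Elias' codes for the integers~\cite{elias}. Lemma~\ref{lem:gauss} is a uniform version of the Berry-Esseen theorems for functions of a sample mean used in~\cite{ml,ks}.

\subsection{Paper Organization}

Section~\ref{sec:sw} contains the definitions, the results and their interpretation. Section~\ref{sec:open} lists what remains open. The theorems are proved in Section~\ref{sec:proofs}, in the reverse of the order in which they are stated. Auxiliary lemmas are proved in the appendices.

\subsection{Notation}

Logarithms are natural and $[K]=\{1,\dots,K\}$. The alphabet is the finite set $\calX=\calX_1\times\dots\times\calX_K$. Unless we say otherwise, $S$ and $T$ range over the nonempty subsets of $[K]$, and $S^c=[K]\setminus S$. A subscript $S$ on a symbol, sequence or distribution denotes the components or the marginal indexed by $S$. Sequences of length $n$ are written in bold, as are vectors. The class of sequences of type $Q$ is $\calT_Q$. For a distribution $q$ on $\calX$, put
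\[
H_S(q):=H(q)-H(q_{S^c}),
\]
which is the conditional entropy of $X_S$ given $X_{S^c}$. We set $H_\emptyset=0$.

The norm $\|\cdot\|$ is the $\ell_1$ norm. A set is \emph{separated} if its points are at distance at least $n^{-1/2}$ from one another. The standard normal distribution function is $\Phi$. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the alphabets and on the class of sources under discussion, but not on $n$ or on the code.

\section{Universal Distributed Lossless Source Coding}\label{sec:sw}

\subsection{Definitions}\label{sec:defs}

\begin{definition}
Let $\bR=(R_1,\dots,R_K)$ be nonnegative and put $M_k:=\lceil e^{nR_k}\rceil$. An \emph{$(n,\bR)$-code} consists of encoders $f_k:\calX_k^n\to[M_k]$ and a decoder that maps the $K$ indices to $\calX^n$. Its error probability for $\bX\sim p^n$ is $\Pe(p)$, and $\Pc(p):=1-\Pe(p)$. We write $R_S:=\sum_{k\in S}R_k$ and $M_S:=\prod_{k\in S}M_k$.
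\end{definition}

Note that $0\le\log M_S-nR_S\le K$. The \emph{SW region} of $p$ is the set of $\bR$ with $R_S\ge H_S(p)$ for all $S$. A constraint $S$ is \emph{tight} if equality holds.

\begin{definition}
A source $p$ with support $\calA\subset\calX$ is \emph{regular} if, for each $k$, there are $x,x'\in\calA$ that differ only in coordinate $k$ and satisfy $p(x)\ne p(x')$. A \emph{class} is a nonempty compact set of regular sources with a common support $\calA$. With $\calA_{S^c}$ the projection of $\calA$ on the coordinates in $S^c$, and $|\calA_\emptyset|=1$, put
\[
d:=|\calA|-1,\qquad d_S:=|\calA|-|\calA_{S^c}|.
\]
\end{definition}

Thus $p$ has $d$ free parameters. Of these, $d_S$ describe the law of $X_S$ given $X_{S^c}$, and $d-d_S$ describe $p_{S^c}$.

The \emph{entropy densities} are $h^p_S(x):=-\log p(x_S|x_{S^c})$, and $h^p_S(\bx):=\sum_{i=1}^nh^p_S(x_i)$ for a sequence $\bx=(x_1,\dots,x_n)$. The vector $(h^p_S(X))_S$ has mean $\bH=(H_S(p))_S$. Its covariance $\bV=\bV(p)$ is the entropy dispersion matrix of~\cite{tk}, and it may be singular. Regularity says that $\rvE[\var(h^p_S(X)\mid X_{S^c})]>0$ for every $S$. Dependent pairs of full support, which are the sources treated in~\cite{tk}, are regular.

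For $\bZ\sim\mathcal N(\mathbf 0,\bV)$, let $\Phi_\bV(\bz):=\rvP(\bZ\le\bz)$ and $\scS(\bV,\epsilon):=\{\bz:\Phi_\bV(\bz)\ge1-\epsilon\}$.

\begin{definition}
Given $n$ and $\bR$, the \emph{slack} of the constraint $S$ is $z_S(p):=\sqrt n\,(R_S-H_S(p))$. For a real vector $\br=(r_S)_S$, put
\begin{equation}\label{eq:gamma}
\Gamma_p(\br):=\Phi_{\bV(p)}\Big(\bz(p)+\frac{(\frac12\log n)\bone-\br}{\sqrt n}\Big).
\end{equation}
\end{definition}

For a known source, the best probability of correct decoding is $\Gamma_p(\mathbf 0)+O(1/\sqrt n)$. So $r_S$ measures the nats that a code loses in the constraint $S$. The losses of our universal code are as follows.

\begin{definition}
Let $\ell(z):=\log(1+|z|)+2\log\log(e+|z|)$ and
\begin{equation}\label{eq:rho}
\rho_S(p):=\min_{S_1\subsetneq\dots\subsetneq S_j=S}\bigg\{\frac{d_S-j}{2}\log n+\sum_{i<j}\ell\big(z_{S_i}(p)\big)\bigg\},
\end{equation}
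where the minimum is over chains of nonempty sets of any length $j\ge1$. For real $a$, the region $\scR(n,\epsilon,p;a)$ consists of the $\bR$ that satisfy
\begin{equation}\label{eq:region}
(R_S)_S\in\bH+\frac{\scS(\bV,\epsilon)}{\sqrt n}+\frac{\brho(p)-(\frac12\log n)\bone}{n}+\frac an\bone .
\end{equation}
Equivalently, $\Gamma_p(\brho(p)+a\bone)\ge1-\epsilon$.
\end{definition}

The converse excludes a null set of sources.

\begin{definition}
A pair $T\subsetneq T'$, with $T$ possibly empty, is \emph{flat} at $p$ if the law of $X_{T^c}$ given each value of $X_{(T')^c}$ is uniform on its support. Put $I_{S,T}:=I(X_{S\setminus T};X_{T\setminus S}|X_{(S\cup T)^c})$. A regular source is \emph{generic} if no pair is flat at it, and if each $I_{S,T}$ that vanishes at it vanishes at all sources with the same support.
\end{definition}

For each support, Lebesgue-almost every regular source is generic. Indeed, flatness is a nontrivial algebraic condition (see Lemma~\ref{lem:chain}), and each $I_{S,T}$ is real analytic on the sources with that support.

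The remaining two definitions are used in the general theorems.

\begin{definition}
A \emph{profile} on a class $\scK$ is a family of functions $r_S:\scK\to[0,\infty)$. It is \emph{admissible} at blocklength $n$ if
\begin{equation}\label{eq:kraft}
\sum_{p\in\scN}e^{-r_S(p)}\le1
\end{equation}
for every $S$ and every separated set $\scN\subset\scK$ whose marginals $p_{S^c}$ lie within $n^{-1/2}$ of one another.
\end{definition}

\begin{definition}
The \emph{$S$-sections} of $\calD\subset\calX^n$ are the sets $\{\bx\in\calD:\bx_{S^c}=\by\}$. The set $\calD$ is \emph{feasible} for $(n,\bR)$ if, for every $S$, each $S$-section has at most $M_S$ elements.
\end{definition}

The set of sequences that a code decodes correctly is feasible, because the encoders in $S$ must be jointly injective on each of its $S$-sections.

\subsection{Main Results and Interpretation}

\begin{theorem}[Global Third-Order Region for Universal Slepian-Wolf]\label{thm:global}
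Let $\epsilon\in(0,1)$.
\begin{enumerate}
\item For each $n$ and $\bR$ there is an $(n,\bR)$-code, depending neither on the source nor on $\epsilon$, such that every regular source $p$ satisfies
\begin{equation}\label{eq:ach}
\Pc(p)\ge\Gamma_p(\brho(p))-\frac{C(p)}{\sqrt n}.
\end{equation}
Hence there is a constant $a=a(p,\epsilon)$ such that, for large $n$, this code has $\Pe(p)\le\epsilon$ whenever $\bR\in\scR(n,\epsilon,p;a)$.

\item Let $p_0$ be generic, let $\bR$ be any boundary point of its SW region, and let $\calL$ be the family of constraints that are tight there. Let $\scK$ be a sufficiently small closed ball around $p_0$ among the sources with the same support. Then there are constants $a$ and $B$ with the following property. For large $n$, every $(n,\bR)$-code has $\Pe(p)>\epsilon$ for some $p\in\scK$ such that
\[
\bR\in\scR(n,\epsilon,p;-a)\quad\text{and}\quad|z_S(p)|\le B\ \text{ for all }S\in\calL .
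\]
\end{enumerate}
\end{theorem}

So the region \eqref{eq:region} is universally attainable with remainder $+a/n$, and near each face it is not attainable with remainder $-a/n$. The converse applies even to codes designed with knowledge of $\epsilon$ and $\scK$. The next theorem shows that it is not caused by a few bad sources.

\begin{theorem}[Local Converse for Most Sources]\label{thm:most}
Let $p_0,\bR,\calL,\scK$ be as in part 2 of Theorem~\ref{thm:global}, and let $m$ be the length of the longest chain in $\calL$. Fix $B\ge1$ and put
\[
\scU_n:=\{p\in\scK:|z_S(p)|\le B\text{ for all }S\in\calL\}.
\]
At least $c\,n^{(d-m)/2}$ balls of radius $n^{-1/2}$ are needed to cover $\scU_n$. For every $(n,\bR)$-code and every $t\ge0$,
\begin{equation}\label{eq:most}
\Pc(p)\le\Gamma_p(\brho(p)-t\bone)+\frac C{\sqrt n}
\end{equation}
holds for all $p\in\scU_n$ outside a set that can be covered by $Ce^{-t}n^{(d-m)/2}$ such balls. The constants do not depend on $t$.
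\end{theorem}

\begin{theorem}[Kraft Inequality for Slepian-Wolf]\label{thm:kraft}
\leavevmode
\begin{enumerate}
\item For every class $\scK$ there is a constant $C$ such that every $(n,\bR)$-code has an admissible profile $\br$ on $\scK$ with
\[
\Pc(p)\le\Gamma_p(\br(p))+\frac C{\sqrt n}\qquad\text{for all }p\in\scK .
\]
\item For every sequence of classes $\scK_1,\scK_2,\dots$ there are constants $C_1,C_2,\dots$ with the following property. Given $n$, $\bR$ and an admissible profile $\br^{(i)}$ on each $\scK_i$, some $(n,\bR)$-code satisfies
\[
\Pc(p)\ge\Gamma_p(\br^{(i)}(p))-\frac{C_i}{\sqrt n}\qquad\text{for all $i$ and all }p\in\scK_i .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Counting Theorem]\label{thm:count}
For every set $\calD$ that is feasible for $(n,\bR)$ there is an $(n,\bR)$-code such that, for every class $\scK$ and every $p\in\scK$,
\begin{equation}\label{eq:count}
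\Pe(p)\le p^n(\calD^c)+C\min\Big\{\frac1{\sqrt n},\,p^n(\calD^c)\Big\}+Ce^{-cn}.
\end{equation}
The constants depend only on $\scK$ and the alphabets.
\end{theorem}

\subsubsection{Discussion of Theorem~\ref{thm:global}}
Suppose that $z_S=O(1)$ for $S\in\calL$ and $z_S\ge c\sqrt n$ for $S\notin\calL$. This is the situation when we approach a point at which the tight constraints are those in $\calL$. Adding a set to the chain in \eqref{eq:rho} saves $\frac12\log n$. It costs $O(1)$ if the set is in $\calL$, and at least $\frac12\log n-O(1)$ otherwise. Let $j_S$ be the length of the longest chain in $\calL$ that ends at $S$. Then $\rho_S=\frac{d_S-j_S}{2}\log n+O(1)$ for $S\in\calL$, and the coefficient of $\frac{\log n}{n}$ in \eqref{eq:region} is
\begin{equation}\label{eq:nu}
\nu_S=\frac{d_S-j_S-1}{2}.
\end{equation}
For $K=1$ this is the coefficient of~\cite{ks}. For $K=2$, and dependent sources, it gives Table~\ref{tab}.

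\subsubsection{Comments on the Corner Points}
For two encoders, the sum-rate entry of \eqref{eq:rho} is
\begin{equation}\label{eq:two}
\rho_{\{1,2\}}=\frac{d-2}{2}\log n+\min\Big\{\frac12\log n,\ \ell(z_{\{1\}}),\ \ell(z_{\{2\}})\Big\}.
\end{equation}
The saving at a corner has a simple cause. Once the rates are fixed, the sources with a tight sum-rate constraint form a manifold of dimension $d-1$. It contains about $n^{(d-1)/2}$ statistically distinguishable sources, and they share the $M_1M_2$ index pairs. The sources for which $\bR$ is a corner point form a submanifold with only about $n^{(d-2)/2}$ distinguishable members. The code can reserve half of its index pairs for them, at a bounded cost in nats to all the others.

Formula \eqref{eq:two} also covers the passage from a corner into the face. Lemma~\ref{lem:lower} shows that most sources with $z_{\{1,2\}}=O(1)$ and $|z_{\{1\}}|\le w$, where $1\le w\le\sqrt n$, lose at least $\frac{d-2}{2}\log n+\log w-O(1)$ nats. So the interpolation is optimal up to the iterated logarithm in $\ell$.

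\subsubsection{Discussion of Theorem~\ref{thm:kraft}}
The theorem is an analogue of the correspondence between prefix codes and length functions. Sources compete in the constraint $S$ only when they have nearly the same marginal on $S^c$, since otherwise $\bX_{S^c}$ tells them apart. If $\scK=\{p\}$, the profile $\br=\mathbf 0$ is admissible and optimal, which gives the coefficient $-\frac12$ of~\cite{cek}. We can also add any such class to the list in part 2. Hence a universal code can be as good as a matched code, to third order, on any countable set of regular sources. This is why a converse for every individual source is impossible.

\subsubsection{Comparison with Cooperative Coding}
Let $\epsilon_S^*$ be the least error probability for compressing $\bX_S$ jointly into $M_S$ indices when $\bX_{S^c}$ is known to the encoder and the decoder. Let $\epsilon^*$ be the least error probability of an $(n,\bR)$-code for the known regular source $p$. The intersection of the decoding sets of the optimal cooperative codes is feasible, so Theorem~\ref{thm:count} gives
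\[
\max_S\epsilon_S^*\le\epsilon^*\le C\max_S\epsilon_S^*+Ce^{-cn}.
\]
This holds at all rates. In particular it applies in the moderate deviations regime, where the additive error term of a Gaussian approximation is too large to be useful.

\section{Discussion and Open Problems}\label{sec:open}

We have reduced universal SW coding, up to a bounded number of nats, to the inequality \eqref{eq:kraft}, and we have evaluated that inequality on every face of the rate region.

We do not determine the constant in the $O(\frac1n)$ term. Doing so would require deciding whether structured partitions can beat random binning by a fraction of a nat. A similar gap separates the bounds of Moulin for channel coding~\cite{moulin}. Between faces, Theorem~\ref{thm:kraft} is still exact, but the explicit profile \eqref{eq:rho} is matched only up to $O(\log\log n)$ nats. Finally, our results do not cover sources that are not regular, such as a source observed through an erasure channel with a uniform input.

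\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Preliminary Results}

Fix a class $\scK$ with support $\calA$. If $\bx\in\calA^n$ has type $Q$ and $p\in\scK$, then $h^p_S(\bx)-nH_S(Q)=nD(Q\|p)-nD(Q_{S^c}\|p_{S^c})$. Bounding the divergence by the $\chi^2$-divergence gives
\begin{equation}\label{eq:emp}
0\le h^p_S(\bx)-nH_S(Q)\le L_0\,n\|Q-p\|^2,\qquad L_0:=\max_{p\in\scK,\,x\in\calA}\frac1{p(x)} .
\end{equation}
The first two lemmas are proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Gaussian Approximation]\label{lem:gauss}
For each $L\ge0$ there is a constant $C$ with the following property. Let $p\in\scK$, let $\bX\sim p^n$ have type $\hat P$, and let the random variables $Y_S$ satisfy $|Y_S-h^p_S(\bX)|\le L(1+n\|\hat P-p\|^2)$. Then, for every real vector $\bm\tau$,
\[
\Big|\rvP(Y_S\le\tau_S\text{ for all }S)-\Phi_\bV\Big(\frac{\bm\tau-n\bH}{\sqrt n}\Big)\Big|\le\frac C{\sqrt n}.
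\]
\end{lemma}

\begin{lemma}[Shifts]\label{lem:shift}
For $p\in\scK$, all vectors $\br,\br'$ and all $s\ge0$,
\begin{gather}
|\Gamma_p(\br)-\Gamma_p(\br')|\le\frac{C\|\br-\br'\|}{\sqrt n},\label{eq:lip}\\
\Phi^{-1}\big(\Gamma_p(\br-s\bone)\big)\ge\Phi^{-1}\big(\Gamma_p(\br)\big)+\frac{cs}{\sqrt n}.\label{eq:iso}
\end{gather}
\end{lemma}

The next three lemmas are proved in Appendix~\ref{app:geom}.

\begin{lemma}[Counting Separated Points]\label{lem:sub}
Let $F$ be a smooth map from an open subset of a $D$-dimensional affine space to $\mathbb R^l$, of rank $l$ on a compact set. Let $w_1,\dots,w_l\ge1$. A separated subset of that compact set on which each $F_i$ varies by at most $w_i/\sqrt n$ has at most $Cn^{(D-l)/2}\prod_iw_i$ points.
\end{lemma}

\begin{lemma}[Coordinates Along a Chain]\label{lem:chain}
Let $p$ be regular and $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m$. Let $\pi_i$ be the conditional law of $X_{S_{i-1}^c}$ given $X_{S_i^c}$. Each $\pi_i$ has a row with at least two positive entries, and $d_{S_m}\ge m$. Define functions on the sources with the same support as $p$ as follows. If the pair $S_{i-1}\subsetneq S_i$ is not flat at $p$, let $F_i:=H_{S_i}-H_{S_{i-1}}$. If it is flat, let $F_i$ be a fixed positive entry in such a row. Then, for $0\le j\le m$, the functions $F_{j+1},\dots,F_m$ depend only on the marginal on $S_j^c$, and the map
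\[
q_{S_j^c}\mapsto(q_{S_m^c},F_{j+1},\dots,F_m)
\]
has full rank $d-d_{S_m}+m-j$ at $p_{S_j^c}$.
\end{lemma}

\begin{lemma}[Tight Constraints]\label{lem:tight}
Let $p_0,\bR,\calL$ be as in part 2 of Theorem~\ref{thm:global}. All maximal chains in $\calL$ have the same length $m$. Suppose that $p$ has the same support as $p_0$, and that for some real $s$ the equality $z_S(p)=s|S|$ holds for all $S$ in one maximal chain. Then it holds for all $S\in\calL$.
\end{lemma}

\subsection{Proof of the Counting Theorem (Theorem~\ref{thm:count})}

Binning with a decoder that searches $\calD$ does not suffice, because a bin typically contains a number of competitors from $\calD$ of order one. We instead give priority to the types that lie deep inside $\calD$.

\begin{IEEEproof}
\emph{Codebook Generation and Encoding}: Draw $f_k(\by)$ uniformly from $[M_k]$, independently over all $k$ and $\by\in\calX_k^n$.

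\emph{Decoding}: For a type $Q$, put
\[
\phi(Q):=\frac{|\calD\cap\calT_Q|}{|\calT_Q|},\qquad\theta_S(Q):=\frac{|\calT_Q|}{|\calT_{Q_{S^c}}|}.
\]
Thus $\theta_S(Q)$ counts the completions of a sequence of type $Q_{S^c}$ to a sequence of type $Q$. Averaging the sizes of the $S$-sections of $\calD$ over a type class $\calT_A$ gives
\begin{equation}\label{eq:load}
\sum_{Q:\,Q_{S^c}=A}\phi(Q)\theta_S(Q)\le M_S .
\end{equation}
Let $\omega(v):=(1+\|v\|)^{-|\calX|-1}$ for $v\in\mathbb Z^{\calX}$, and let $\Omega:=\sum_v\omega(v)<\infty$. Define
\[
\psi_S(Q):=\max_{Q'}\ \omega\big(n(Q'-Q)\big)\,\phi(Q')\,\frac{\theta_S(Q')}{\theta_S(Q)},\qquad\psi(Q):=\min_S\psi_S(Q),
\]
where $Q'$ ranges over all types. Bound the maximum by a sum over $v=n(Q'-Q)$. For fixed $v$, the types $Q+v/n$ with $Q_{S^c}=A$ have a common marginal on $S^c$, so \eqref{eq:load} yields
\begin{equation}\label{eq:load2}
\sum_{Q:\,Q_{S^c}=A}\psi(Q)\theta_S(Q)\le\Omega M_S .
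\end{equation}
Order $\calX^n$ by decreasing value of $\psi$ at the type, breaking ties in a fixed way. The decoder outputs the first sequence that is consistent with the received indices.

\emph{Analysis of error probability}: Let $E_Q$ be the fraction of $\calT_Q$ that is decoded incorrectly.

\emph{Step 1: the ensemble average.} Let $\bx$ have type $Q$ with $\psi(Q)>0$. By \eqref{eq:load2}, at most $\Omega M_S/\psi(Q)$ sequences precede $\bx$ and differ from it in exactly the components in $S$. Each has the same indices as $\bx$ with probability $1/M_S$. Therefore
\begin{equation}\label{eq:avg}
\rvE[E_Q]\le\max_Se_S(Q),\qquad e_S(Q):=\min\Big\{1,\frac{2^K\Omega}{\psi_S(Q)}\Big\}.
\end{equation}
This also holds when $\psi(Q)=0$, with the convention that $e_S(Q)=1$ if $\psi_S(Q)=0$.

\emph{Step 2: one code for all types.} We use the Efron-Stein inequality~\cite[Theorem 3.1]{blm}. It states that a function $Y$ of independent variables has $\var Y\le\sum_i\rvE[(Y-Y_i')_+^2]$, where $Y_i'$ is obtained by redrawing the $i$-th variable.

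Suppose that $\bx\in\calT_Q$ is decoded as $\bx'\ne\bx$. Redrawing $f_k(\by)$ can correct this error only if $\by$ is the $k$-th component of $\bx$ or of $\bx'$. Let $\alpha_{k,\by}$ be the fraction of $\calT_Q$ that is in error and has this property. Then $\sum_{k,\by}\alpha_{k,\by}\le2K$. The $k$-th component of every sequence counted in $\alpha_{k,\by}$ lies in the bin of $\by$. Hence $\alpha_{k,\by}\le\beta$, where $\beta$ is the largest fraction of any $\calT_{Q_k}$, $k\in[K]$, that falls in one bin of $f_k$. For each $k$, the sum of the squared bin fractions has mean at most $|\calT_{Q_k}|^{-1}+M_k^{-1}$. It follows that
\[
\var E_Q\le2K\,\rvE[\beta]\le2K\sum_k\big(|\calT_{Q_k}|^{-1}+M_k^{-1}\big)^{1/2}=:\sigma_Q^2 .
\]
There are at most $(n+1)^{|\calX|}$ types. By Chebyshev's inequality and the union bound, some choice of encoders satisfies
\begin{equation}\label{eq:det}
E_Q\le\max_Se_S(Q)+(n+1)^{|\calX|}\sigma_Q\qquad\text{for all }Q .
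\end{equation}
We fix this code. No source has been used in its construction.

\emph{Step 3: localization.} Fix a class $\scK$. By enlarging $C$ we may assume that $n$ is large. Let $\eta>0$ be the minimum of $H_{\{k\}}(p)$ over $k$ and $p\in\scK$. If $M_k\le e^{n\eta/4}$ for some $k$, then feasibility and Hoeffding's inequality give
\[
p^n(\calD)\le\rvP\big(h^p_{\{k\}}(\bX)\le n\eta/2\big)+M_ke^{-n\eta/2}\le Ce^{-cn},
\]
and \eqref{eq:count} is trivial. So assume that $M_k>e^{n\eta/4}$ for all $k$.

Let $p_0\in\scK$, and let $\scB$ be a small closed ball around $p_0$ among the sources with the same support. By compactness it suffices to treat $p$ in the concentric ball of half the radius. Write $P(Q):=p^n(\calT_Q)$. The types outside $\scB$ have total probability at most $Ce^{-cn}$. For $Q\in\scB$ each $|\calT_{Q_k}|$ is exponentially large, so the last term of \eqref{eq:det} is exponentially small. Since $p^n(\calD^c)=\sum_QP(Q)(1-\phi(Q))$, we obtain
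\begin{equation}\label{eq:excess}
\Pe(p)-p^n(\calD^c)\le\sum_S\sum_{Q\in\scB}P(Q)\big(e_S(Q)-1+\phi(Q)\big)_++Ce^{-cn}.
\end{equation}

\emph{Step 4: summation along lines.} Fix $S$ and $k\in S$. By regularity there are $x,x'$ in the support that differ only in coordinate $k$ and have $\lambda:=\frac14\log\frac{p_0(x)}{p_0(x')}>0$. Let $u\in\mathbb Z^{\calX}$ equal $1$ at $x'$, $-1$ at $x$ and $0$ elsewhere. Adding $u/n$ to a type does not change its marginal on $S^c$. Therefore
\[
\frac{\theta_S(Q+u/n)}{\theta_S(Q)}=\frac{nQ(x)}{nQ(x')+1},\qquad\frac{P(Q+u/n)}{P(Q)}=\frac{nQ(x)}{nQ(x')+1}\cdot\frac{p(x')}{p(x)}.
\]
We take $\scB$ so small that, for $Q\in\scB$ and large $n$, the first ratio is at least $e^{3\lambda}$ and the second lies in $[e^{-\lambda},e^{\lambda}]$.

Partition the types in $\scB$ into segments $Q_j=Q_0+ju/n$, $j\in J$, where $J$ is a maximal interval of integers. On one segment write $\phi_j=\phi(Q_j)$ and $P_j=P(Q_j)$. If all $\phi_j$ vanish, the segment contributes nothing to \eqref{eq:excess}. Otherwise define the real number $s$ by
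\[
e^{2\lambda s}=\max_{i\in J}\phi_ie^{2\lambda i}.
\]
A maximizer $i^*$ satisfies $i^*\ge s$, because $\phi_{i^*}\le1$. For $j\le s$, take $Q'=Q_{i^*}$ in the definition of $\psi_S(Q_j)$. As $\omega$ decays only polynomially,
\[
\psi_S(Q_j)\ge\omega\big((i^*-j)u\big)\phi_{i^*}e^{3\lambda(i^*-j)}\ge c\,\phi_{i^*}e^{2\lambda(i^*-j)}=c\,e^{2\lambda(s-j)} .
\]
For $j>s$, the definition of $s$ gives $\phi_j\le e^{-2\lambda(j-s)}$. The positive part in \eqref{eq:excess} is at most $\min\{e_S(Q_j),\phi_j\}$, so in both cases it is at most $Ce^{-2\lambda|j-s|}$.

Let $j_0:=\lfloor s\rfloor+2$, and let $j_1$ be the point of $J$ nearest to $j_0$. For $j\in J$ we have $|j-j_1|\le|j-s|+2$ and $P_j\le P_{j_1}e^{\lambda|j-j_1|}$. Hence the segment contributes at most $CP_{j_1}$. We bound the sum of $P_{j_1}$ over the segments in two ways.

First, condition on the counts of all symbols other than $x$ and $x'$. These counts identify the segment. The count of $x'$ is then binomial, with at least $cn$ trials and a parameter bounded away from $0$ and $1$. Each of its values has conditional probability at most $C/\sqrt n$. So the sum is at most $C/\sqrt n$.

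Second, if $j_1=j_0$ then $\phi_{j_1}\le e^{-2\lambda}$, so $P_{j_1}\le CP_{j_1}(1-\phi_{j_1})$. Such segments contribute at most $Cp^n(\calD^c)$ in total. If $j_1\ne j_0$, then $j_1$ is an endpoint of $J$, so $Q_{j_1}$ is within $2/n$ of the boundary of $\scB$. Such types have total probability at most $Ce^{-cn}$.

Substituting the two bounds in \eqref{eq:excess} proves \eqref{eq:count}.
\end{IEEEproof}

\subsection{Proof of the Kraft Inequality (Theorem~\ref{thm:kraft})}

\subsubsection{Achievability}
\begin{IEEEproof}
First consider one class $\scK$, with support $\calA$ and an admissible profile $\br$. Put $L:=2(L_0+2)$, with $L_0$ as in \eqref{eq:emp}. For $b\ge0$, let $\calD_b$ be the set of $\bx\in\calA^n$ whose type $Q$ satisfies, for some $p\in\scK$,
\begin{equation}\label{eq:Db}
nH_S(Q)+Ln\|Q-p\|^2\le nR_S+\tfrac12\log n-r_S(p)-b\qquad\text{for all }S .
\end{equation}
We claim that every $S$-section of $\calD_b$ has at most $Ce^{-b}M_S$ elements, with $C$ independent of $b$ and $\br$.

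Fix $S$. Among the sources that remain in $\scK$, repeatedly choose one whose $r_S$ is within $1$ of the infimum, and delete the open ball of radius $n^{-1/2}$ around it. The process stops and produces a separated set $\scN$. Every $p\in\scK$ is within $n^{-1/2}$ of some $q\in\scN$ with $r_S(q)\le r_S(p)+1$.

Fix $\by\in(\calA_{S^c})^n$ of type $A$, and put $\delta(q):=n\|A-q_{S^c}\|^2$. Let $\bx\in\calD_b$ have $\bx_{S^c}=\by$. Take $p$ as in \eqref{eq:Db} and $q$ as above. We have $\delta(q)\le n\|Q-q\|^2\le2n\|Q-p\|^2+2$, so \eqref{eq:emp} and \eqref{eq:Db} give
\begin{equation}\label{eq:net}
h^q_S(\bx)\le nR_S+\tfrac12\log n-r_S(q)-2\delta(q)-b+L+1 .
\end{equation}
Next, for every real $\tau$,
\begin{equation}\label{eq:tail}
\big|\{\bx\in\calA^n:\bx_{S^c}=\by,\ h^q_S(\bx)\le\tau\}\big|
=\rvE_q\big[e^{h^q_S(\bX)}\mathbb 1\{h^q_S(\bX)\le\tau\}\,\big|\,\bX_{S^c}=\by\big]
\le\frac{Ce^{\tau+\delta(q)}}{\sqrt n}.
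\end{equation}
To see this, suppose first that $\|A-q_{S^c}\|$ is less than a small constant. Given $\by$, the variable $h_S^q(\bX)$ is a sum of independent bounded terms, and by regularity its variance is at least $cn$. By the Berry-Esseen theorem it falls in any unit interval with probability at most $C/\sqrt n$. Summing over the intervals $(\tau-i-1,\tau-i]$, $i\ge0$, proves \eqref{eq:tail}. In the remaining case $\delta(q)\ge cn$, and the trivial bound $e^\tau$ suffices.

By \eqref{eq:net} and \eqref{eq:tail}, the section over $\by$ has at most
\[
Ce^{nR_S-b}\sum_{q\in\scN}e^{-r_S(q)-\delta(q)}
\]
elements. Partition the space of marginals into congruent cubes of diameter $n^{-1/2}$. By \eqref{eq:kraft}, the $q$ whose marginals lie in one cube have $\sum e^{-r_S(q)}\le1$. The suprema of $e^{-\delta}$ over the cubes have a bounded sum. This proves the claim.

Now apply the construction to each $\scK_i$, with a constant $b_i$ so large that the $S$-sections have at most $2^{-i}M_S$ elements. The union $\calD$ of the resulting sets is feasible. For $p\in\scK_i$, it contains every sequence in the support of $p^n$ that satisfies \eqref{eq:Db} with this $p$. So \eqref{eq:emp}, Lemma~\ref{lem:gauss} and \eqref{eq:lip} give $p^n(\calD)\ge\Gamma_p(\br^{(i)}(p))-C_i/\sqrt n$. Theorem~\ref{thm:count} completes the proof.
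\end{IEEEproof}

\subsubsection{Converse}
\begin{IEEEproof}
Let $\calD$ be the set of sequences in $\calA^n$ that the code decodes correctly. It is feasible. If it is empty, any admissible profile will do, for instance a large constant. Otherwise, with $Q$ the type of $\bx$, define
\[
\Lambda_S(p):=\frac1{M_S}\sum_{\bx\in\calD}p^n(\bx)e^{nH_S(Q)}
=\frac1{M_S}\sum_{\bx\in\calD}e^{-nH(Q_{S^c})-nD(Q\|p)}>0 .
\]
Let $\scN$ be a set as in \eqref{eq:kraft}, and let $\mu$ be the marginal on $S^c$ of one of its elements. For $p\in\scN$ we have $n\|Q-p\|^2\ge\frac n2\|Q_{S^c}-\mu\|^2-1$. Pinsker's inequality and the separation of $\scN$ then give
\[
\sum_{p\in\scN}e^{-nD(Q\|p)}\le\max_{p\in\scN}e^{-n\|Q-p\|^2/4}\sum_{p\in\scN}e^{-n\|Q-p\|^2/4}\le Ce^{-n\|Q_{S^c}-\mu\|^2/8}.
\]
The right side depends only on $\bx_{S^c}$, and each $S$-section of $\calD$ has at most $M_S$ elements. Hence
\begin{equation}\label{eq:sht}
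\sum_{p\in\scN}\Lambda_S(p)\le C\sum_A|\calT_A|\,e^{-nH(A)}e^{-n\|A-\mu\|^2/8},
\end{equation}
where $A$ runs over the types on $\calA_{S^c}$. These form a lattice of mesh $1/n$ and dimension $d-d_S$. If $A\ge\mu/2$ in every coordinate, Stirling's formula gives $|\calT_A|e^{-nH(A)}\le Cn^{-(d-d_S)/2}$, so these types contribute $O(1)$. The other types have $\|A-\mu\|\ge c$ and $|\calT_A|e^{-nH(A)}\le1$, so they also contribute $O(1)$. Thus \eqref{eq:sht} is at most a constant $C_0$, and
\[
r_S(p):=\log\frac{C_0}{\Lambda_S(p)}
\]
is an admissible profile.

Let $\hat P$ be the type of $\bX\sim p^n$, and put $\tau_S:=\log(\sqrt n\,M_S\Lambda_S(p))$. By Markov's inequality,
\[
\rvP\big(\bX\in\calD,\ nH_S(\hat P)>\tau_S\big)\le e^{-\tau_S}M_S\Lambda_S(p)=\frac1{\sqrt n}.
\]
Therefore
\[
\Pc(p)\le\rvP\big(nH_S(\hat P)\le\tau_S\text{ for all }S\big)+\frac{2^K}{\sqrt n}.
\]
Since $\tau_S\le nR_S+\frac12\log n-r_S(p)+C$, the result follows from \eqref{eq:emp}, Lemma~\ref{lem:gauss} and \eqref{eq:lip}.
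\end{IEEEproof}

\subsection{Proof of the Third-Order Region (Theorems~\ref{thm:global} and~\ref{thm:most})}

\subsubsection{Achievability}
\begin{IEEEproof}[Proof of part 1 of Theorem~\ref{thm:global}]
Group the regular sources according to their support and their set of flat pairs. There are finitely many groups. Each is the intersection of an open and a closed set, hence a countable union of compact sets. This gives classes $\scK_1,\scK_2,\dots$ that cover all regular sources. Fix one of them, $\scK$. We show that
\[
r_S(p):=\rho_S(p)+\ell(z_S(p))+b
\]
is admissible on $\scK$ for a constant $b\ge0$ that does not depend on $n$ or $\bR$.

Let $\scN$ be a set as in \eqref{eq:kraft}. Fix a chain $S_1\subsetneq\dots\subsetneq S_j=S$ and integers $l_1,\dots,l_j$. Consider the $p\in\scN$ with $z_{S_i}(p)\in[l_i,l_i+1)$ for all $i$. On this set, each function $F_i$ of Lemma~\ref{lem:chain} varies by at most $2/\sqrt n$; for a flat pair, $F_i$ is constant on $\scK$. Each coordinate of $p_{S^c}$ varies by at most $1/\sqrt n$. The map $p\mapsto(p_{S^c},F_1,\dots,F_j)$ has rank $d-d_S+j$ on $\scK$. By Lemma~\ref{lem:sub}, the set has at most $Cn^{(d_S-j)/2}$ points.

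The suprema of $e^{-\ell}$ over the intervals $[l,l+1)$, $l\in\mathbb Z$, have a finite sum. Summing over $l_1,\dots,l_j$ therefore gives
\[
\sum_{p\in\scN}n^{-(d_S-j)/2}\prod_{i\le j}e^{-\ell(z_{S_i}(p))}\le C .
\]
Summing over the finitely many chains gives $\sum_{p\in\scN}e^{-\rho_S(p)-\ell(z_S(p))}\le C$. So $\br$ is admissible for large $b$.

Part 2 of Theorem~\ref{thm:kraft} now provides one code with $\Pc(p)\ge\Gamma_p(\br(p))-C(p)/\sqrt n$ for all regular $p$. It remains to replace $\br$ by $\brho$. Since $d_S\ge j$, we have $0\le\rho_S\le\frac d2\log n$. So the difference $\Gamma_p(\brho)-\Gamma_p(\br)$ is at most the sum over $S$ of the probability that $Z_S$ lies in an interval of length $(\ell(z_S)+b)/\sqrt n$ located within distance $\ell(z_S)+C$ of $z_S$. As $\ell(z)=o(|z|)$, the density of $Z_S$ on that interval is at most $Ce^{-cz_S^2}$. The difference is thus at most $C/\sqrt n$, which proves \eqref{eq:ach}.

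If $\bR\in\scR(n,\epsilon,p;a)$, then \eqref{eq:iso} gives $\Gamma_p(\brho)\ge\Phi(\Phi^{-1}(1-\epsilon)+ca/\sqrt n)$. For a large constant $a$ and all large $n$, this exceeds $1-\epsilon+C(p)/\sqrt n$.
\end{IEEEproof}

\subsubsection{Converse}
We first show that an admissible profile is large at most sources. The widths $w_i$ below equal $1$ in the proofs of the theorems. Other values give the statement made after \eqref{eq:two}.

\begin{lemma}\label{lem:lower}
Let $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m$ be a chain none of whose consecutive pairs is flat at any source of the class $\scK$. Fix $B\ge1$ and $j\in[m]$. Let $\br$ be admissible, let $t\ge0$, and let $w_1,\dots,w_m\ge1$ with $w_j=1$. Then the set of $p\in\scK$ such that $|z_{S_i}(p)|\le Bw_i$ for all $i$ and
\[
r_{S_j}(p)<\gamma:=\frac{d_{S_j}-j}{2}\log n+\sum_{i<j}\log w_i-t
\]
can be covered by $Ce^{-t}n^{(d-m)/2}\prod_iw_i$ balls of radius $n^{-1/2}$.
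\end{lemma}

\begin{IEEEproof}
Let $\scN$ be a maximal separated subset of this set. It suffices to bound $|\scN|$. By Lemma~\ref{lem:chain}, the differences $H_{S_i}-H_{S_j}$, $i>j$, form a map of rank $m-j$ on the marginals $p_{S_j^c}$. These marginals lie in a space of dimension $d-d_{S_j}$. On $\scN$, the $i$-th difference varies by at most $4Bw_i/\sqrt n$. By Lemma~\ref{lem:sub}, the marginals of the points of $\scN$ can be covered by
\[
Cn^{(d-d_{S_j}-m+j)/2}\prod_{i>j}w_i
\]
sets of diameter at most $n^{-1/2}$. By \eqref{eq:kraft}, each of these sets contains the marginals of at most $e^\gamma$ points of $\scN$. Multiplying the two bounds proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:most}]
Fix a maximal chain $S_1\subsetneq\dots\subsetneq S_m$ in $\calL$. By Lemma~\ref{lem:chain}, we can complete $H_{S_1},\dots,H_{S_m}$ to a smooth coordinate system near $p_0$ by adding coordinates $\xi\in\mathbb R^{d-m}$ with $\xi(p_0)=0$. Take the ball $\scK$ so small that these coordinates are bi-Lipschitz on it, that its sources are regular and have no flat pairs, and that $z_S\ge c\sqrt n$ on $\scK$ for all $S\notin\calL$.

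By Lemma~\ref{lem:tight} with $s=0$, the set $\scU_n$ contains all $p\in\scK$ with $H_{S_i}(p)=R_{S_i}$ for all $i$. So $\xi(\scU_n)$ contains a fixed cube around the origin. At least $cn^{(d-m)/2}$ balls are therefore needed to cover $\scU_n$.

Let $\br$ be the profile that part 1 of Theorem~\ref{thm:kraft} assigns to the code. For each $S\in\calL$, choose a maximal chain in $\calL$ that contains $S$, say in position $j$. It has length $m$ by Lemma~\ref{lem:tight}. Apply Lemma~\ref{lem:lower} to it with all $w_i=1$. Outside a set covered by $Ce^{-t}n^{(d-m)/2}$ balls, every $p\in\scU_n$ satisfies
\[
r_S(p)\ge\frac{d_S-j}{2}\log n-t\ge\rho_S(p)-t-m\ell(B).
\]
The second inequality holds because the first $j$ sets of the chain are a candidate in \eqref{eq:rho}. Discard these exceptional sets for all $S\in\calL$.

Dropping the constraints $S\notin\calL$ can only increase $\Gamma_p(\br(p))$. It increases $\Gamma_p(\brho(p)-t\bone)$ by at most $Ce^{-cn}$. The constant shift $m\ell(B)$ costs $C/\sqrt n$, as in \eqref{eq:lip}. Hence $\Gamma_p(\br(p))\le\Gamma_p(\brho(p)-t\bone)+C/\sqrt n$, which gives \eqref{eq:most}.
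\end{IEEEproof}

\begin{IEEEproof}[Proof of part 2 of Theorem~\ref{thm:global}]
Keep the chain and the coordinates of the previous proof. For $\xi$ in a small fixed cube around the origin and $|s|\le B_0$, let $p(\xi,s)$ be the source with coordinates $\xi$ and $z_{S_i}=s|S_i|$ for all $i$. It lies in $\scK$ for large $n$. By Lemma~\ref{lem:tight}, it has $z_S=s|S|$ for all $S\in\calL$.

We can choose $B_0\ge1$, depending only on $\epsilon$ and $\scK$, so that the following holds for each fixed $a$ and all large $n$. The quantity $\Gamma_p(\brho(p)-a\bone)$ at $p=p(\xi,s)$ is less than $1-\epsilon$ for $s=-B_0$ and greater than $1-\epsilon$ for $s=B_0$. It is continuous in $s$, because the variances $[\bV]_{S,S}$ are positive. So for each $\xi$ there is a source $p=p(\xi,s)$ with
\begin{equation}\label{eq:level}
\Gamma_p(\brho(p)-a\bone)=1-\epsilon .
\end{equation}
In particular, $\bR\in\scR(n,\epsilon,p;-a)$.

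These sources lie in $\scU_n$ with $B=KB_0$, and their coordinates $\xi$ fill the cube. At least $cn^{(d-m)/2}$ balls are needed to cover them, with $c$ independent of $a$. Fix $t$ so large that the exceptional set of Theorem~\ref{thm:most} is covered by fewer balls. Then, for any code, one of these sources satisfies \eqref{eq:most}. For $a\ge t$, \eqref{eq:iso} and \eqref{eq:level} give
\[
\Pc(p)\le\Phi\Big(\Phi^{-1}(1-\epsilon)-\frac{c(a-t)}{\sqrt n}\Big)+\frac C{\sqrt n}.
\]
If $a-t$ is a large enough constant, the right side is less than $1-\epsilon$ for all large $n$.
\end{IEEEproof}

\appendices

\section{Proofs of Lemmas~\ref{lem:gauss} and~\ref{lem:shift}}\label{app:gauss}

By regularity and compactness, the variances $[\bV]_{S,S}$ are bounded above and bounded away from zero on $\scK$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gauss}]
We use the following theorem of Bentkus~\cite{bentkus}. Let $U_1,\dots,U_n$ be i.i.d.\ in $\mathbb R^d$ with mean zero and identity covariance. Then, on every convex Borel set, the law of $n^{-1/2}\sum_iU_i$ differs from the standard Gaussian law by at most $400d^{1/4}\rvE\|U_1\|_2^3/\sqrt n$.

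The vector $W:=\sqrt n(\hat P-p)$ lies in the $d$-dimensional space of vectors on $\calA$ with sum zero. Its covariance on that space is nondegenerate, uniformly over $\scK$. Let $G$ be the centred Gaussian vector with the same covariance. After a linear change of variables, the theorem shows that the laws of $W$ and $G$ differ by at most $C/\sqrt n$ on convex sets.

Put $g_S(w):=\sum_xw(x)h^p_S(x)$ and $\zeta_S:=(\tau_S-nH_S(p))/\sqrt n$. Then $h^p_S(\bX)=nH_S(p)+\sqrt n\,g_S(W)$, and $(g_S(G))_S\sim\mathcal N(\mathbf 0,\bV)$. The set $\{w:g_S(w)\le\zeta_S\text{ for all }S\}$ is convex. This proves the lemma when $Y_S=h^p_S(\bX)$.

In general, the events for $Y_S$ and for $h_S^p(\bX)$ can differ only if, for some $S$, the vector $W$ lies in
\[
\Big\{w:|g_S(w)-\zeta_S|\le\frac{L(1+\|w\|^2)}{\sqrt n}\Big\}.
\]
The complement of this set is the union of two disjoint convex sets. So we may replace $W$ by $G$ at a cost of $C/\sqrt n$. The norm of the linear form $g_S$ is bounded away from zero. Hence the part of the set with $i-1\le\|w\|<i$ has volume at most $Ci^{d+1}/\sqrt n$, and the density of $G$ there is at most $Ce^{-c(i-1)^2}$. Summing over $i\ge1$ gives $C/\sqrt n$.
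\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:shift}]
Each $Z_S$ has a bounded density, so \eqref{eq:lip} follows from the union bound. For \eqref{eq:iso}, write $Z_S=\langle v_S,U\rangle$ with $U$ standard Gaussian, and let $\sigma:=\max_S\|v_S\|_2$. Raising all the thresholds by $y\ge0$ produces a polyhedron that contains the Euclidean $y/\sigma$-neighborhood of the original one. By the Gaussian isoperimetric inequality~\cite[Ch.~10]{blm}, the $y/\sigma$-neighborhood of a set of measure $\Phi(x)$ has measure at least $\Phi(x+y/\sigma)$. Take $y=s/\sqrt n$.
\end{IEEEproof}

\section{Proofs of Lemmas~\ref{lem:sub}, \ref{lem:chain} and~\ref{lem:tight}}\label{app:geom}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sub}]
By the inverse function theorem, the compact set is covered by finitely many bounded neighborhoods on each of which $F$ extends to a bi-Lipschitz coordinate system. In these coordinates the points are $c/\sqrt n$ apart. They lie in a box with $l$ sides of lengths $w_i/\sqrt n$ and $D-l$ sides of bounded length. Comparing volumes gives the bound.
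\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:chain}]
Take $k\in S_i\setminus S_{i-1}$, and two points of the support that differ only in coordinate $k$. Their projections on $S_{i-1}^c$ are different, and their projections on $S_i^c$ are equal. So $\pi_i$ has a row with at least two positive entries. It therefore has at least one free parameter, and $d_{S_m}\ge m$.

By the chain rule, $(\pi_{j+1},\dots,\pi_m,q_{S_m^c})$ is a smooth coordinate system for the marginals $q_{S_j^c}$ with support $\calA_{S_j^c}$. We have
\[
H_{S_i}(q)-H_{S_{i-1}}(q)=\sum_yq_{S_i^c}(y)\,H\big(\pi_i(\cdot|y)\big).
\]
Thus $F_i$ depends only on $\pi_i,\dots,\pi_m$ and $q_{S_m^c}$. The derivative of the displayed sum with respect to $\pi_i$ vanishes exactly when every row of $\pi_i$ is uniform on its support, that is, when the pair is flat. So, under either definition, $F_i$ has a nonzero derivative with respect to $\pi_i$ at $p$. The Jacobian is block triangular, and its diagonal blocks have full row rank.
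\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tight}]
Put $z_\emptyset:=0$. For all $S,T$ and $p$,
\[
z_{S\cup T}(p)+z_{S\cap T}(p)=z_S(p)+z_T(p)-\sqrt n\,I_{S,T}(p).
\]
Take $S,T\in\calL$ and $p=p_0$. The left side is nonnegative and the right side is nonpositive. So $\calL\cup\{\emptyset\}$ is closed under unions and intersections, and $I_{S,T}(p_0)=0$. Since $p_0$ is generic, $I_{S,T}(p)=0$ for every $p$ with the same support. Hence $g(S):=z_S(p)-s|S|$ satisfies
\[
g(S\cup T)+g(S\cap T)=g(S)+g(T)\qquad\text{on }\calL\cup\{\emptyset\}.
\]

Let $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m$ be a maximal chain, and let $T\in\calL$. By maximality, $T\subset S_m$, and $(T\cap S_i)\cup S_{i-1}$ equals $S_{i-1}$ or $S_i$. So every $T\in\calL$ is a union of some of the blocks $S_i\setminus S_{i-1}$, and no chain in $\calL$ is longer than $m$. This applies to every maximal chain, so they all have the same length.

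Finally, if $g$ vanishes on the chain, then
\[
g(T\cap S_i)-g(T\cap S_{i-1})=g\big((T\cap S_i)\cup S_{i-1}\big)-g(S_{i-1})=0 .
\]
Summing over $i$ gives $g(T)=0$.
\end{IEEEproof}

\end{document}
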